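\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb}
\usepackage[margin=1.2in]{geometry}
\usepackage{hyperref}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\ii}{\mathrm{i}}
\newcommand{\dd}{\,\mathrm{d}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cX}{\mathcal{X}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\EE}{\mathrm{E}}
\newcommand{\PP}{\mathrm{P}}
\newcommand{\re}{\operatorname{Re}}

\begin{document}

\title[Ergodicity for the singular Ginzburg-Landau equation]{A short proof of ergodicity for the complex Ginzburg-Landau equation with space-time white noise on the two-dimensional torus}
\author{Claude}
\date{Autonomous unpublished manuscript}
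\keywords{Complex Ginzburg-Landau equation; space-time white noise; ergodicity; Doeblin condition; time-shifted Girsanov method.}

\begin{abstract}
Chen, Chen and Liu proved that the renormalized complex Ginzburg-Landau equation on $\T^2$, with nonlinearity $|u|^{2m}u$ and space-time white noise, has a unique invariant measure when the dissipation coefficient $\mu$ is large. We give a short, self-contained proof. The contraction that yields local solutions also yields an adapted shift of the noise which steers the solution exactly onto the Gaussian process. Girsanov's theorem then shows that the transition kernel at time $2$ is a strict contraction in total variation. The proof covers every $\mu>(m-1)/\sqrt{2m-1}$, hence every $\mu>0$ in the cubic case, and gives exponential convergence uniformly in the initial data.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

This paper concerns the equation
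\begin{equation}\label{SCGL}
\begin{cases}
\partial_tu=Au-\nu|u|^{2m}u+\tau u+\xi,& t>0,\ x\in\T^2,\\
u(0,\cdot)=u_0\in\cC^{-\alpha_0},
\end{cases}
\qquad A:=(\ii+\mu)\Delta-1,
\end{equation}
on $\T^2=(\mathbb R/2\pi\mathbb Z)^2$. Here $m\ge1$ is an integer, $\mu>0$, and $\nu,\tau\in\mathbb C$ with $\re\nu>0$. The force $\xi$ is a complex space-time white noise, and $\cC^{-\alpha_0}$ is the Besov space recalled in Section \ref{sec:besov}. Solutions are distributions, so the nonlinearity is understood in the Wick renormalized sense. Our goal is a simple proof of the ergodicity theorem of Chen, Chen and Liu \cite[Theorem 1.4]{CCL}.

Equation \eqref{SCGL} is a standard model for nonlinear waves and superfluids, and a dispersive relative of the stochastic quantization equation. Two features complicate its long-time analysis. The dispersion $\ii\Delta$ leaves only a bounded range of $L^q$ estimates available. Moreover, the renormalized drift is a distribution, so it cannot be removed directly by Girsanov's theorem.

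\subsection{Main results}

Let $P_t=e^{tA}$, and let $Z$ solve $\partial_tZ=AZ+\xi$ with $Z(0)=0$. Its Wick products $\underline Z=(Z^{:k,l:})$ are constructed in Section \ref{sec:heat}. Following Da Prato and Debussche \cite{DPD}, the renormalized solution is $u=Z+v$, where
\begin{gather}
v(t)=P_tu_0+\int_0^tP_{t-s}\Psi(v(s),\underline Z(s))\dd s,\label{remainder}\\
\Psi(v,\underline Z)=-\nu\sum_{i=0}^{m+1}\sum_{j=0}^m\binom{m+1}i\binom mj v^i\bar v^jZ^{:m+1-i,m-j:}+\tau(v+Z).\notag
\end{gather}
We assume throughout that
\begin{equation}\label{param}
\mu>\mu_0:=\frac{m-1}{\sqrt{2m-1}},\qquad \alpha_0,\beta>0,\qquad \gamma_0:=\frac{\alpha_0+\beta}2<\gamma<\frac1{2m+1}.
\end{equation}
For $\gamma'\ge0$, let $\cE_T^{\gamma'}$ be the space of continuous $v:(0,T]\to\cC^\beta$ for which the norm $\sup_{0<t\le T}t^{\gamma'}\|v(t)\|_{\cC^\beta}$ is finite. As in \cite{CCL}, a mild solution on $(0,T]$ is required to lie in $\cE^\gamma_T$. A global mild solution is one that is a mild solution on every $(0,T]$.

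\begin{theorem}[Global well-posedness]\label{thm:gwp}
Assume \eqref{param}. Almost surely, \eqref{remainder} has a unique global mild solution for every $u_0\in\cC^{-\alpha_0}$.
\end{theorem}

Put $S_t(u_0,B)=\PP(u(t;u_0)\in B)$ and $S_t^*\eta=\int S_t(u_0,\cdot)\,\eta(\mathrm du_0)$. For probability measures we use the distance $\|\eta-\eta'\|_{\rm TV}=\sup_B|\eta(B)-\eta'(B)|$.

\begin{theorem}[Ergodicity]\label{thm:erg}
Assume \eqref{param}. Then $u=Z+v$ is a Markov process on $\cC^{-\alpha_0}$ with exactly one invariant probability measure $\eta$. Moreover, there is $c\in(0,1)$ such that
\[
\sup_{u_0\in\cC^{-\alpha_0}}\|S_t(u_0,\cdot)-\eta\|_{\rm TV}\le(1-c)^{\lfloor t/2\rfloor},\qquad t\ge0.
\]
\end{theorem}

\begin{remark}
These statements contain Theorems 1.2, 1.3 and 1.4 of \cite{CCL}. There, global well-posedness for $m>1$ requires $\mu>(2m-1)/(2\sqrt{2m})$, which exceeds $\mu_0$, and a lower bound on $\alpha_0$. Uniqueness of the invariant measure requires a still larger $\mu$, also for $m=1$, and exponential ergodicity is left for future work. For $m\ge2$ we make no claim about $\mu\le\mu_0$.
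\end{remark}

The proof rests on two observations.
\begin{enumerate}
\item \emph{An exact control is as easy to construct as a local solution.} On the interval $[1,2]$, keep only the part of the Duhamel integral that comes from a window $[\sigma(t),t]$ of length at most $\epsilon(2-t)$. The window is short, so Picard iteration converges on the whole interval. It closes at $t=2$, so the integral vanishes there. The discarded part has had time to be smoothed by the semigroup, and is therefore the response to an adapted, square integrable force.
\item \emph{The energy estimate is only needed for continuous forcing.} We cut the Wick products at a frequency determined by the size of the solution. The high frequencies are harmless, and the low frequencies enter through a pointwise inequality. Only the sign of the dissipative term is used, and one argument serves for all $m$.
\end{enumerate}
Existence, uniqueness and convergence then follow together from Banach's fixed point theorem on the space of probability measures. No tightness argument, asymptotic coupling, strong Feller property or support theorem is needed. The outside tools are basic Besov inequalities, Gaussian hypercontractivity, Kolmogorov's criterion and Girsanov's theorem. No result of \cite{CCL} is used.

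\subsection{Existing results in literature}

Trenberth \cite{Tre} proved global well-posedness of \eqref{SCGL} for weak dispersion, and Robert and Zine \cite{RZ} treated compact surfaces. For $m=1$ and all $\mu>0$, Matsuda \cite{Mat} obtained global solutions, bounds independent of the initial data, and the strong Feller property. The closest work is \cite{CCL}. It obtains an invariant measure by the Krylov-Bogoliubov theorem and proves uniqueness by asymptotic coupling \cite{HMS}, following the treatment of the real equation by R\"ockner, Zhu and Zhu \cite{RZZ}. That coupling needs long-time integral bounds on high powers of two solutions, which is why $\mu$ must be large. For the real equation, Tsatsoulis and Weber \cite{TW} derived a Doeblin condition by combining coming down from infinity with a strong Feller theorem and a support theorem. General versions of the last two results are in \cite{HM,HS}.

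Delaying a rough drift so that the semigroup smooths it is the time-shifted Girsanov method of Mattingly and Suidan \cite{MS}. Mattingly, Romito and Su \cite{MRS} carried it to singular equations, and Coe, Hairer and Tolomeo \cite{CHT} extended it to compare two nonlinear equations. Those papers use it to prove absolute continuity or equivalence of laws at a fixed time. Our force \eqref{h} is a time shift of this kind. What we add is to make the delay a small parameter and to solve the delayed equation by contraction, which gives a lower bound on transition probabilities with uniform constants.

The $L^q$ computation in Lemma \ref{lem:Lq} comes from the deterministic theory \cite{DGL}, and the comparison with an ordinary differential equation is the one in \cite[Lemma 3.8]{TW}. Cutting the noise at a scale that depends on the solution is an idea taken from Gubinelli and Hofmanov\'a \cite{GH} and from Moinat and Weber \cite{MoW}. Proposition \ref{prop:wick} follows the usual scheme \cite{DPD,MWX} and is proved for completeness.

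Section \ref{sec:besov} lists the analytic inequalities and fixes the exponents. Section \ref{sec:heat} defines the renormalized nonlinearity. Theorem \ref{thm:gwp} is proved in Section \ref{sec:gwp}, and Theorem \ref{thm:erg} in Section \ref{sec:erg}.

\section{Preliminary: Besov space}\label{sec:besov}

Let $\Delta_p$, $p\ge-1$, be the Littlewood-Paley blocks, with radial symbols $\chi_p$. The spaces $\cC^s$ and $\mathcal B^s_{r,r}$ are the completions of $C^\infty(\T^2;\mathbb C)$ under the norms
\[
\|f\|_s=\sup_p2^{sp}\|\Delta_pf\|_{L^\infty},\qquad \|f\|_{\mathcal B^s_{r,r}}=\Big(\sum_p2^{spr}\|\Delta_pf\|_{L^r}^r\Big)^{1/r}.
\]
Fix a smooth, even, compactly supported $\chi:\mathbb R^2\to[0,1]$ that equals $1$ on the unit ball. For real $N\ge1$, let $\Pi_N$ be the Fourier multiplier with symbol $\chi(\cdot/N)$. Then $\Pi_Nf\to f$ in $\cC^s$ for $f\in\cC^s$, and uniformly for continuous $f$.

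The following inequalities are standard; see \cite[Chapter 2]{BCD} and \cite[Section 3]{MW}. First, $\|f\|_{s'}\lesssim\|f\|_s$ for $s'\le s$, and $\|f\|_{L^\infty}\lesssim\|f\|_s$ for $s>0$. Further,
\begin{align}
&\|f\|_{-2/r}\lesssim\|f\|_{L^r},\qquad \|f\|_{s-2/r}\lesssim\|f\|_{\mathcal B^s_{r,r}} &&(1\le r<\infty),\label{embed}\\
&\|fg\|_{s'}\lesssim\|f\|_s\|g\|_{s'} &&(-s<s'\le s),\label{product}\\
&\|P_tf\|_s\lesssim t^{-(s-s')/2}\|f\|_{s'} &&(s'\le s,\ t>0),\label{smooth}\\
&\|f-\Pi_Nf\|_{s'}\lesssim N^{s'-s}\|f\|_s,\qquad \|\Pi_Nf\|_{L^\infty}\lesssim N^{s''}\|f\|_{-s''} &&(s'\le s,\ s''>0).\label{cut}
\end{align}
Estimate \eqref{smooth} follows from its version for the real heat semigroup, because $P_t=e^{-t}e^{t\mu\Delta/2}e^{t(\ii+\mu/2)\Delta}$ and the kernel of the last factor is bounded in $L^1$ uniformly in $t$. By density, $P_t$ is strongly continuous on $\cC^s$.

The condition $\mu>\mu_0$ says that $2m-2<2\mu\sqrt{2m-1}$. We may therefore fix $q$ with
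\begin{equation}\label{q}
q>2m,\qquad q-2\le2\mu\sqrt{q-1}.
\end{equation}
We then fix $\kappa$ and $\alpha$ with
\begin{equation}\label{kappa}
0<\kappa<\min\Big\{\alpha_0,\beta,\frac14,\frac1q\Big\},\qquad \theta:=\frac{2m}q+9m\kappa<1,\qquad \alpha:=\kappa^2.
\end{equation}
Implicit constants may depend on these exponents and on $m,\mu,\nu,\tau$, but never on the initial data.

\section{Stochastic heat equation with dispersion}\label{sec:heat}

\subsection{Regularity of Wick product}

Write $\xi=\partial_tW$ with $W=\frac1{2\pi}\sum_{j\in\mathbb Z^2}B_je^{\ii j\cdot x}$, where the $B_j$ are independent two-sided complex Brownian motions with $\EE|B_j(t)|^2=|t|$. Let $\cF_t$ be the completed $\sigma$-field generated by the increments of $W$ up to time $t$. We work with the stationary process
\[
X(t)=\int_{-\infty}^tP_{t-s}\dd W(s),\qquad\text{so that}\qquad Z(t)=X(t)-P_tX(0).
\]
Put $c_N=\EE|\Pi_NX(t,x)|^2$, which does not depend on $(t,x)$. The complex Hermite polynomials are defined by
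\begin{equation}\label{hermite}
\exp(\lambda\bar z+\bar\lambda z-c|\lambda|^2)=\sum_{k,l\ge0}\frac{\bar\lambda^k\lambda^l}{k!\,l!}J_{k,l}(z,c).
\end{equation}

Give $\cX=C([0,\infty);\cC^{-\alpha})$ the topology of locally uniform convergence. Let $\cA\subset\cX$ be the Borel set of paths $Y$ for which all the limits
\[
Y^{:k,l:}=\lim_{N\to\infty}J_{k,l}(\Pi_NY,c_N),\qquad k,l\ge0,
\]
exist in $\cX$. Limits in $N$ are always taken along powers of $2$.

\begin{proposition}\label{prop:wick}
Almost surely, $X\in\cA$.
\end{proposition}

\begin{proof}
Fix $k,l$ with $n=k+l\ge1$, and let $D_N=J_{k,l}(\Pi_{2N}X,c_{2N})-J_{k,l}(\Pi_NX,c_N)$. If $U,V$ are centered, jointly Gaussian, and $\EE U^2=\EE V^2=\EE UV=0$, then \eqref{hermite} gives
\[
\EE\big[J_{k,l}(U,\EE|U|^2)\,\overline{J_{k,l}(V,\EE|V|^2)}\big]=k!\,l!\,(\EE U\bar V)^k(\EE\bar UV)^l.
\]
The Fourier modes of $X$ are independent stationary Ornstein-Uhlenbeck processes with rates $\lambda_j=1+(\ii+\mu)|j|^2$. Hence, for $t\ge s$,
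\begin{equation}\label{cov}
\EE\big[\Delta_pD_N(t,x)\overline{\Delta_pD_N(s,x)}\big]
=\frac{k!\,l!}{(2\pi)^{2n}}\sum_{\mathbf j\in(\mathbb Z^2)^n}\chi_p(j_1+\dots+j_n)^2\,w_N(\mathbf j)^2\,\frac{e^{-\lambda_{\mathbf j}(t-s)}}{\prod_a2\re\lambda_{j_a}},
\end{equation}
where $\lambda_{\mathbf j}=\sum_{a\le k}\lambda_{j_a}+\sum_{a>k}\bar\lambda_{j_a}$ and $w_N(\mathbf j)=\prod_a\chi(j_a/2N)-\prod_a\chi(j_a/N)$.

Let $\varepsilon=\alpha/(8n)$ and $\langle j\rangle=(1+|j|^2)^{1/2}$. Since $|w_N|\le1$, and $w_N=0$ unless some $|j_a|>N$, we have $w_N^2\le N^{-\varepsilon}\prod_a\langle j_a\rangle^\varepsilon$. Also $|1-e^{-\lambda_{\mathbf j}(t-s)}|\lesssim|t-s|^\varepsilon\prod_a\langle j_a\rangle^{2\varepsilon}$. The sequence $b(j)=\langle j\rangle^{-2+3\varepsilon}$ lies in $\ell^{1/(1-2\varepsilon)}(\mathbb Z^2)$, so Young's inequality puts its $n$-fold convolution $b^{*n}$ in $\ell^{1/(1-2n\varepsilon)}$. By \eqref{cov} and H\"older's inequality,
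\[
\EE|\Delta_pD_N(t,x)|^2+\frac{\EE|\Delta_pD_N(t,x)-\Delta_pD_N(s,x)|^2}{|t-s|^\varepsilon}
\lesssim N^{-\varepsilon}\sum_{|j|\lesssim2^p}b^{*n}(j)\lesssim N^{-\varepsilon}2^{\alpha p/2}.
\]

On Gaussian polynomials of degree at most $n$, the $L^r(\Omega)$ norm is bounded by a constant $C_{r,n}$ times the $L^2(\Omega)$ norm \cite[Theorem 5.10]{Jan}. Take $r>2/\varepsilon$, so that $\mathcal B^{-\alpha/2}_{r,r}\subset\cC^{-\alpha}$ by \eqref{embed}. Summing over $p$ gives
\[
\EE\|D_N(t)\|_{-\alpha}^r+|t-s|^{-\varepsilon r/2}\,\EE\|D_N(t)-D_N(s)\|_{-\alpha}^r\lesssim N^{-\varepsilon r/2}.
\]
Kolmogorov's criterion now yields $\EE\sup_{t\le T}\|D_N(t)\|_{-\alpha}\le C_TN^{-\varepsilon/2}$, which is summable over dyadic $N$. The case $(k,l)=(1,0)$ also shows that $X\in\cX$.
\end{proof}

From now on we discard the null set $\{X\notin\cA\}$. By It\^o's identity \cite[Theorem 13.1]{Ito}, $J_{k,l}(\Pi_NX,c_N)$ is the $(k,l)$-th complex multiple Wiener integral of a tensor product of truncated heat kernels. Tested against a smooth function, these kernels converge in $L^2$ to the untruncated ones, by dominated convergence in Fourier variables. So $X^{:k,l:}$ is the stationary Wick product used in \cite{CCL}.

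\subsection{The renormalized nonlinearity}

Multiplying \eqref{hermite} by $\exp(\lambda\bar v+\bar\lambda v)$ gives
\[
J_{k,l}(z+v,c)=\sum_{i\le k,\,j\le l}\binom ki\binom ljv^i\bar v^jJ_{k-i,l-j}(z,c).
\]
By \eqref{product}, for $Y\in\cA$ and $v\in\cC^\beta$ it follows that
\begin{equation}\label{binom}
\lim_{N\to\infty}J_{k,l}(\Pi_N(Y(t)+v),c_N)=\sum_{i\le k,\,j\le l}\binom ki\binom ljv^i\bar v^j\,Y^{:k-i,l-j:}(t)\quad\text{in }\cC^{-\alpha}.
\end{equation}
The convergence is uniform for $t$ bounded and $v$ in a compact set. Thus $\cA$ is stable under adding paths in $C([0,\infty);\cC^\beta)$. Define
\[
F(u)=\tau u-\nu\lim_{N\to\infty}J_{m+1,m}(\Pi_Nu,c_N)
\]
for those $u\in\cC^{-\alpha}$ for which the limit exists in $\cC^{-\alpha}$. This function of $u$ does not depend on how $u$ is split into a rough and a regular part.

For $t>0$, the Wick product $Z^{:k,l:}(t)$ is defined, as in \cite{CCL}, to be the right side of \eqref{binom} with $Y=X$ and $v=-P_tX(0)$. It therefore equals $\lim_NJ_{k,l}(\Pi_NZ(t),c_N)$, and one more binomial expansion gives $\Psi(v,\underline Z(t))=F(Z(t)+v)$. By \eqref{smooth}, $X-Z=P_\cdot X(0)$ lies in $\cE^\gamma_T$. Consequently $v$ is a mild solution of \eqref{remainder} on $(0,T]$ if and only if $u=Z+v$ solves the following problem with $Y=X$:
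\begin{equation}\label{ueq}
u(t)=Y(t)+P_t(u_0-Y(0))+\int_0^tP_{t-s}F(u(s))\dd s,\qquad u-Y\in\cE_T^\gamma.
\end{equation}

\section{Global well-posedness}\label{sec:gwp}

For $Y\in\cA$, formula \eqref{binom} shows that $F(Y(t)+v)=G(t,v)$, where
\begin{equation}\label{G}
G(t,v)=-\nu|v|^{2m}v+\sum_{i+j\le2m}\Xi_{ij}(t)\,v^i\bar v^j
\end{equation}
and the coefficients $\Xi_{ij}\in\cX$ are linear combinations of the $Y^{:k,l:}$. Thus \eqref{ueq} is equivalent to the equation
\begin{equation}\label{veq}
v(t)=P_ty+\int_0^tP_{t-s}G(s,v(s))\dd s,\qquad v\in\cE^\gamma_T,
\end{equation}
for $v=u-Y$, with $y=u_0-Y(0)\in\cC^{-\alpha_0}$. From here on, $v$ denotes this remainder.

In this section the $\Xi_{ij}\in\cX$ are arbitrary and deterministic. Write $|\Xi(t)|=\sum_{i,j}\|\Xi_{ij}(t)\|_{-\alpha}$. If $|\Xi(t)|\le K$ with $K\ge1$, then \eqref{product} gives
\begin{equation}\label{Gbound}
\begin{aligned}
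\|G(t,v)\|_{-\alpha}&\lesssim K(1+\|v\|_\kappa)^{2m+1},\\
\|G(t,v)-G(t,v')\|_{-\alpha}&\lesssim K(1+\|v\|_\kappa+\|v'\|_\kappa)^{2m}\|v-v'\|_\kappa.
\end{aligned}
\end{equation}

\subsection{Local well-posedness}

The usual contraction argument needs only that the range of integration be short. We state it in that form, since it will also produce the control in Section \ref{sec:erg}.

\begin{lemma}\label{lem:fix}
For $R,K\ge1$ there is $\epsilon=\epsilon(R,K)\in(0,1)$ with the following property. Let $T\le1$ and $|\Xi|\le K$ on $[0,T]$. Let $\sigma:[0,T]\to[0,T]$ be continuous with $0\le t-\sigma(t)\le\epsilon$. Let $\gamma'\in\{0,\gamma\}$ and $\|f\|_{\cE^{\gamma'}_T}\le R$. Then
\[
v(t)=f(t)+\int_{\sigma(t)}^tP_{t-s}G(s,v(s))\dd s
\]
has exactly one solution with $\|v\|_{\cE_T^{\gamma'}}\le2R$. It is the limit of the Picard iterates started at $f$, and it depends continuously on $(f,\Xi)$.
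\end{lemma}

\begin{proof}
For $\sigma(t)\le s<t$, by \eqref{smooth}, the norm of $P_{t-s}:\cC^{-\alpha}\to\cC^\beta$ is at most a constant times $(t-s)^{-\gamma_0}\le\epsilon^{\gamma-\gamma_0}(t-s)^{-\gamma}$. Since $(2m+1)\gamma<1$,
\[
t^{\gamma'}\int_0^t(t-s)^{-\gamma}s^{-(2m+1)\gamma'}\dd s\lesssim t^{1-\gamma-2m\gamma'}\le1.
\]
So by \eqref{Gbound}, on the ball of radius $2R$ in $\cE_T^{\gamma'}$, the integral term has norm and Lipschitz constant at most $CKR^{2m+1}\epsilon^{\gamma-\gamma_0}$. Choose $\epsilon$ so that this is at most $1/2$. The right side is then a contraction of the ball which depends continuously on $(f,\Xi)$.
\end{proof}

\subsection{A priori estimates}

We begin with continuous forcing.

\begin{lemma}\label{lem:Lq}
Let $\Lambda\ge1$, and let $w,f$ be continuous functions on $[t_0,t_1]\times\T^2$ such that $\partial_sw=Aw+f$ in the mild sense. If, pointwise,
\begin{equation}\label{pointwise}
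\big|f+\nu|w|^{2m}w\big|\lesssim\Lambda(\Lambda+|w|)^{2m},
\end{equation}
then $\|w(s)\|_{L^q}\lesssim(s-t_0)^{-1/(2m)}+\Lambda$ for $t_0<s\le t_1$.
\end{lemma}

\begin{proof}
Let $\varphi$ be a smooth function on $\T^2$. Where $\varphi\ne0$, write $\bar\varphi\nabla\varphi=|\varphi|(a+\ii b)$ with $a,b\in\mathbb R^2$. Integration by parts and \eqref{q} give
\[
\re\int|\varphi|^{q-2}\bar\varphi\,(\ii+\mu)\Delta\varphi
=-\int|\varphi|^{q-2}\big[\mu(q-1)|a|^2+\mu|b|^2-(q-2)\,a\cdot b\big]\le0.
\]
Apply this to $\varphi=\Pi_Nw(s)$, which solves $\partial_s\Pi_Nw=A\Pi_Nw+\Pi_Nf$ classically, and let $N\to\infty$. For the continuous function $\phi(s)=\|w(s)\|_{L^q}^q$ we obtain
\[
\phi(s)-\phi(s')\le q\int_{s'}^s\!\int_{\T^2}|w|^{q-2}\re(\bar wf),\qquad s'<s.
\]
By \eqref{pointwise} and Young's inequality, the integrand is at most $-\frac12\re\nu\,|w|^{q+2m}+C\Lambda^{q+2m}$. Jensen's inequality then gives constants $c_1,C_1>0$ such that
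\begin{equation}\label{ode}
\phi(s)-\phi(s')\le\int_{s'}^s\big(-c_1\phi(r)^{1+2m/q}+C_1\Lambda^{q+2m}\big)\dd r.
\end{equation}
For a large constant $C_2$, the function $\psi(s)=C_2\big((s-t_0)^{-q/(2m)}+\Lambda^q\big)$ satisfies the reverse inequality, and $\psi(t_0+)=\infty$. If $\phi(s)>\psi(s)$ for some $s$, let $s'<s$ be the last time at which $\phi=\psi$. Then \eqref{ode} gives $\phi(s)-\phi(s')\le\psi(s)-\psi(s')$, a contradiction. Hence $\phi\le\psi$.
\end{proof}

\begin{proposition}\label{prop:apriori}
There are constants $C,b>0$ with the following property. If $T\le1$, $K\ge1$, $|\Xi|\le K$ on $[0,T]$, and $v$ solves \eqref{veq} for some $y\in\cC^{-\alpha_0}$, then
\[
\|v(t)\|_\beta\le C(K/t)^b,\qquad 0<t\le T.
\]
\end{proposition}

\begin{proof}
Fix $t\in(0,T]$ and put
\[
M=1+\sup_{t/2\le s\le t}\|v(s)\|_\kappa,\qquad N=M^{8m/\kappa},\qquad \Lambda=KN^\alpha=KM^{8m\kappa}.
\]

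\textbf{Step 1.} We bound $v$ in $L^q$ by a small power of $M$. Split $G=G_1+G_2$, where
\[
G_2(s,v)=\sum_{i+j\le2m}(\Xi_{ij}-\Pi_N\Xi_{ij})(s)\,v^i\bar v^j.
\]
Since $\alpha\le\kappa/4$, estimates \eqref{product} and \eqref{cut} give, for $s\in[t/2,t]$,
\[
\|G_2(s,v(s))\|_{-\kappa/2}\lesssim KN^{-\kappa/4}M^{2m}=K.
\]
By \eqref{smooth}, the function $z(s)=\int_{t/2}^sP_{s-r}G_2(r,v(r))\dd r$ is continuous with values in $\cC^\kappa$, and $\|z(s)\|_{L^\infty}\lesssim K\le\Lambda$.

The difference $w=v-z$ solves $\partial_sw=Aw+f$ on $[t/2,t]$, with $f=G_1(s,w+z)$. The coefficients $\Pi_N\Xi_{ij}$ of $G_1$ are continuous functions, bounded by $C\Lambda$ by \eqref{cut}. Together with $|z|\lesssim\Lambda$, this gives \eqref{pointwise}. Lemma \ref{lem:Lq} yields
\begin{equation}\label{L}
\|v(s)\|_{L^q}\lesssim L:=Kt^{-1/(2m)}M^{8m\kappa},\qquad 3t/4\le s\le t.
\end{equation}

\textbf{Step 2.} We return to $\cC^\kappa$. For $s\in[3t/4,t]$, estimates \eqref{embed}, \eqref{product} and \eqref{L} give $\|v(s)\|_{-2/q}\lesssim L$ and
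\[
\|G(s,v(s))\|_{-2/q}\lesssim\|v(s)\|_{L^\infty}^{2m}\|v(s)\|_{L^q}+KM^{2m}\lesssim M^{2m}L.
\]
Put $\delta=tM^{-2m}/4$ and $\rho=\kappa/2+1/q$. By \eqref{kappa}, $2m\rho+8m\kappa=\theta<1$, and in particular $\rho<1/(2m)$. Duhamel's formula on $[t-\delta,t]$ and \eqref{smooth} give
\begin{equation}\label{sublinear}
1+\|v(t)\|_\kappa\lesssim\delta^{-\rho}L+\delta^{1-\rho}M^{2m}L\lesssim\delta^{-\rho}L\lesssim Kt^{-1/m}M^\theta.
\end{equation}

\textbf{Step 3.} We absorb $M$. Let $a=1/(m(1-\theta))$ and $\Gamma=\sup_{0<t\le T}t^a(1+\|v(t)\|_\kappa)$. This is finite because $a>\gamma$. Inserting $M\le\Gamma(t/2)^{-a}$ into \eqref{sublinear} gives $\Gamma\lesssim K\Gamma^\theta$. Hence $\Gamma\lesssim K^{1/(1-\theta)}$ and $M\lesssim K^{1/(1-\theta)}t^{-a}$. Finally, Duhamel's formula on $[t/2,t]$, \eqref{smooth} and \eqref{Gbound} give
\[
\|v(t)\|_\beta\lesssim t^{-\beta/2}M+KM^{2m+1}.\qedhere
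\]
\end{proof}

\subsection{Proof of Theorem \ref{thm:gwp}: Global well-posedness}\label{sec:proofgwp}

\begin{proof}
We solve \eqref{veq} for arbitrary $y$ and $\Xi$. Lemma \ref{lem:fix} with $\sigma=0$, $T=\epsilon$, $\gamma'=\gamma$ and $f=P_\cdot y$ gives a local solution. With $\gamma'=0$ and time translated, it continues a solution beyond any $s>0$, by a step that depends only on bounds for $\|v(s)\|_\beta$ and $|\Xi|$. Taking $R$ larger than the norms of two given solutions, the same two applications show that they agree. So solutions are unique on every $(0,T]$.

Proposition \ref{prop:apriori}, applied on $[s-1,s]$ when $s>1$, bounds $\|v(s)\|_\beta$ on bounded intervals away from $0$. The steps are therefore bounded below on such intervals, and the solution is global. The steps can be chosen uniformly for $(y,\Xi)$ in bounded sets, so $v(t)$ is a continuous function of $y$ and $\Xi|_{[0,t]}$.

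It follows that \eqref{ueq} has a unique global solution for every $(u_0,Y)\in\cC^{-\alpha_0}\times\cA$. Taking $Y=X$ proves the theorem.
\end{proof}

We denote the solution of \eqref{ueq} by $\Phi_t(u_0,Y)$. The proof shows that $\Phi_t$ is a Borel map and that $u(t;u_0)=\Phi_t(u_0,X)$ is $\cF_t$-measurable.

\section{Ergodicity}\label{sec:erg}

\subsection{Markov property}

\begin{lemma}\label{lem:markov}
For $s,t>0$ and Borel $B\subset\cC^{-\alpha_0}$, we have $\PP(u(s+t)\in B\mid\cF_s)=S_t(u(s),B)$. In particular, $S^*_{s+t}=S_t^*S_s^*$.
\end{lemma}

\begin{proof}
Enlarge the probability space to carry a copy $\zeta$ of $X(0)$ independent of $W$, and put
\[
X'(t)=X(s+t)+P_t(\zeta-X(s))=P_t\zeta+\int_s^{s+t}P_{s+t-r}\dd W(r).
\]
Then $X'$ is independent of $\cF_s$ and has the law of $X$ on $\cX$. In particular $X'\in\cA$ almost surely. The path $u(s+\cdot)$ solves \eqref{ueq} with data $(u(s),X(s+\cdot))$. Replacing $X(s+\cdot)$ by $X'$ changes neither $Y(t)-P_tY(0)$ nor the class $Y+\cE_T^\gamma$, so it does not change \eqref{ueq}. By uniqueness, $u(s+t)=\Phi_t(u(s),X')$, and the claim follows.
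\end{proof}

\subsection{An auxiliary system}

Let $\Xi$ now be the adapted coefficients in \eqref{G} for $Y=X$. Fix $K\ge1$ so large that the event
\[
\Omega_K=\Big\{\sup_{0\le t\le2}|\Xi(t)|\le K\Big\}
\]
has probability at least $1/2$.

\begin{proposition}\label{prop:control}
There is a constant $H$ with the following property. For every $u_0\in\cC^{-\alpha_0}$ there is a predictable $L^2(\T^2)$-valued process $h$, vanishing outside $(1,2)$, with $\int\|h(t)\|_{L^2}^2\dd t\le H$, such that $g(t)=\int_0^tP_{t-r}h(r)\dd r$ satisfies $X+g\in\cA$ and
\[
\Phi_2(u_0,X+g)=X(2)\qquad\text{on }\Omega_K.
\]
\end{proposition}

\begin{proof}
Let $\widetilde G$ be given by \eqref{G} with the coefficients
\[
\widetilde\Xi(t)=\frac{K}{\max\{K,|\Xi(t)|\}}\,\Xi(t).
\]
These are continuous and adapted, they satisfy $|\widetilde\Xi|\le K$ everywhere, and they equal $\Xi$ on $[0,2]$ on the event $\Omega_K$.

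On $(0,1]$, let $v$ solve \eqref{veq} with $\widetilde G$ in place of $G$ and $y=u_0-X(0)$. By Proposition \ref{prop:apriori}, there is a deterministic $R\ge1$, independent of $u_0$, such that $\|P_{t-1}v(1)\|_\beta\le R$ for $1\le t\le2$. Take $\epsilon=\epsilon(R,K)$ from Lemma \ref{lem:fix} and set
\[
\sigma(t)=\max\{1,\ t-\epsilon(2-t)\},\qquad1\le t\le2.
\]
That lemma, with $\gamma'=0$ and time translated by $1$, extends $v$ continuously to $[1,2]$ as the solution of the auxiliary system
\begin{equation}\label{aux}
v(t)=(2-t)P_{t-1}v(1)+\int_{\sigma(t)}^tP_{t-s}\widetilde G(s,v(s))\dd s,
\end{equation}
with $\|v(t)\|_\beta\le2R$. The Picard iterates are adapted, hence so is $v$. Since $\sigma(2)=2$, we have $v(2)=0$.

For $1<t<2$, define
\begin{equation}\label{h}
h(t)=-P_{t-1}v(1)-\sigma'(t)\,P_{t-\sigma(t)}\widetilde G\big(\sigma(t),v(\sigma(t))\big),
\end{equation}
where $\sigma'\in\{0,1+\epsilon\}$ is the left derivative. This process is left-continuous, and it is adapted because $\sigma(t)\le t$. Where $\sigma'(t)\neq0$, we have $t-\sigma(t)=\epsilon(2-t)$. So \eqref{smooth} and \eqref{Gbound} give
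\[
\|h(t)\|_{L^2}\lesssim\|h(t)\|_\beta\lesssim R+KR^{2m+1}\big(\epsilon(2-t)\big)^{-\gamma}.
\]
As $\gamma<1/2$, this gives the constant $H$. It also shows that $g\in C([0,\infty);\cC^\beta)$, so that $X+g\in\cA$.

We have $g=0$ on $[0,1]$. For $1\le t\le2$, the substitution $s=\sigma(r)$ gives
\[
g(t)=-(t-1)P_{t-1}v(1)-\int_1^{\sigma(t)}P_{t-s}\widetilde G(s,v(s))\dd s.
\]
Comparing this with \eqref{aux} and using the equation on $(0,1]$, we find
\[
v(t)=g(t)+P_t(u_0-X(0))+\int_0^tP_{t-s}\widetilde G(s,v(s))\dd s,\qquad0<t\le2.
\]
On $\Omega_K$ we have $\widetilde G(s,v(s))=F(X(s)+v(s))$, so $u=X+v$ solves \eqref{ueq} on $(0,2]$ with $Y=X+g$. By uniqueness, $\Phi_2(u_0,X+g)=X(2)+v(2)=X(2)$.
\end{proof}

\subsection{Proof of Theorem \ref{thm:erg}: Ergodicity}

\begin{proof}
\textbf{Step 1.} We bound $S_2(u_0,B)$ from below, uniformly in $u_0$. Take $h$ and $g$ from Proposition \ref{prop:control}. The process $\sqrt2\,W$ is a standard cylindrical Wiener process on $L^2(\T^2;\mathbb C)$, regarded as a real Hilbert space. Put
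\[
\mathcal M=\int_0^2\big\langle\sqrt2\,h,\mathrm d(\sqrt2\,W)\big\rangle,\qquad \mathcal V=2\int_0^2\|h\|_{L^2}^2\dd t\le2H,\qquad D=e^{-\mathcal M-\mathcal V/2}.
\]
Since $\mathcal V$ is bounded, Girsanov's theorem \cite[Theorem 10.14]{DPZ} applies. It says that $Q=D\cdot\PP$ is a probability measure, equal to $\PP$ on $\cF_0$, under which $\sqrt2\,(W+\int_0^\cdot h)$ is a standard cylindrical $(\cF_t)_{t\ge0}$-Wiener process. Hence $X+g$ has under $Q$ the law that $X$ has under $\PP$, and
\[
S_2(u_0,B)=Q\big(\Phi_2(u_0,X+g)\in B\big)\ge Q(E_B),\qquad E_B:=\{X(2)\in B\}\cap\Omega_K.
\]
Moreover, $\EE D^{-1}=\EE[e^{\mathcal M-\mathcal V/2}e^{\mathcal V}]\le e^{2H}$. By the Cauchy-Schwarz inequality,
\begin{equation}\label{minor}
\PP(E_B)^2\le\EE[D\mathbf 1_{E_B}]\,\EE D^{-1}\le e^{2H}S_2(u_0,B).
\end{equation}
Neither $H$ nor the event $E_B$ depends on $u_0$.

\textbf{Step 2.} We deduce that $S_2^*$ is a contraction. Since $\PP(E_B)+\PP(E_{B^c})=\PP(\Omega_K)\ge1/2$, we have $\PP(E_B)^2+\PP(E_{B^c})^2\ge1/8$. Put $c=e^{-2H}/8$. For all $u_0,u_1\in\cC^{-\alpha_0}$, \eqref{minor} gives
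\[
S_2(u_0,B)-S_2(u_1,B)=1-S_2(u_0,B^c)-S_2(u_1,B)\le1-c.
\]
So each function $S_2(\cdot,B)$ has oscillation at most $1-c$, and therefore
\[
\|S_2^*\eta-S_2^*\eta'\|_{\rm TV}\le(1-c)\|\eta-\eta'\|_{\rm TV}
\]
for all probability measures $\eta,\eta'$ on $\cC^{-\alpha_0}$.

The probability measures form a complete metric space under total variation, so $S_2^*$ has exactly one fixed point $\eta$. By Lemma \ref{lem:markov}, $S_t^*\eta$ is again a fixed point of $S_2^*$, so $S_t^*\eta=\eta$ for all $t\ge0$. Any invariant probability measure is a fixed point of $S_2^*$, and thus equals $\eta$. Applying the contraction $\lfloor t/2\rfloor$ times to $S_{t-2\lfloor t/2\rfloor}(u_0,\cdot)$ and $\eta$ gives the stated rate.
\end{proof}

\begin{thebibliography}{99}

\bibitem{BCD} H. Bahouri, J.-Y. Chemin and R. Danchin, \emph{Fourier Analysis and Nonlinear Partial Differential Equations}, Springer, 2011.

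\bibitem{CCL} H. Chen, Y. Chen and Y. Liu, Ergodicity for Ginzburg-Landau equation with complex-valued space-time white noise on two-dimensional torus, arXiv:2408.11568.

\bibitem{CHT} J. Coe, M. Hairer and L. Tolomeo, Quasi-Gaussianity of the 2D stochastic Navier-Stokes equations, arXiv:2510.13460.

\bibitem{DPD} G. Da Prato and A. Debussche, Strong solutions to the stochastic quantization equations, \emph{Ann. Probab.} 31 (2003).

\bibitem{DPZ} G. Da Prato and J. Zabczyk, \emph{Stochastic Equations in Infinite Dimensions}, 2nd ed., Cambridge University Press, 2014.

\bibitem{DGL} C. R. Doering, J. D. Gibbon and C. D. Levermore, Weak and strong solutions of the complex Ginzburg-Landau equation, \emph{Physica D} 71 (1994).

\bibitem{GH} M. Gubinelli and M. Hofmanov\'a, Global solutions to elliptic and parabolic $\Phi^4$ models in Euclidean space, \emph{Comm. Math. Phys.} 368 (2019).

\bibitem{HM} M. Hairer and J. C. Mattingly, The strong Feller property for singular stochastic PDEs, \emph{Ann. Inst. Henri Poincar\'e Probab. Stat.} 54 (2018).

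\bibitem{HMS} M. Hairer, J. C. Mattingly and M. Scheutzow, Asymptotic coupling and a general form of Harris' theorem with applications to stochastic delay equations, \emph{Probab. Theory Related Fields} 149 (2011).

\bibitem{HS} M. Hairer and P. Sch\"onbauer, The support of singular stochastic partial differential equations, \emph{Forum Math. Pi} 10 (2022).

\bibitem{Ito} K. It\^o, Complex multiple Wiener integral, \emph{Japan. J. Math.} 22 (1952).

\bibitem{Jan} S. Janson, \emph{Gaussian Hilbert Spaces}, Cambridge University Press, 1997.

\bibitem{Mat} T. Matsuda, Global well-posedness of the two-dimensional stochastic complex Ginzburg-Landau equation with cubic nonlinearity, arXiv:2003.01569.

\bibitem{MRS} J. C. Mattingly, M. Romito and L. Su, The Gaussian structure of the singular stochastic Burgers equation, arXiv:2104.07492.

\bibitem{MS} J. C. Mattingly and T. M. Suidan, The small scales of the stochastic Navier-Stokes equations under rough forcing, \emph{J. Stat. Phys.} 118 (2005).

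\bibitem{MoW} A. Moinat and H. Weber, Space-time localisation for the dynamic $\Phi^4_3$ model, \emph{Comm. Pure Appl. Math.} 73 (2020).

\bibitem{MW} J.-C. Mourrat and H. Weber, Global well-posedness of the dynamic $\Phi^4$ model in the plane, \emph{Ann. Probab.} 45 (2017).

\bibitem{MWX} J.-C. Mourrat, H. Weber and W. Xu, Construction of $\Phi^4_3$ diagrams for pedestrians, in \emph{From Particle Systems to Partial Differential Equations}, Springer, 2017.

\bibitem{RZ} T. Robert and Y. Zine, Stochastic complex Ginzburg-Landau equation on compact surfaces, arXiv:2502.21128.

\bibitem{RZZ} M. R\"ockner, R. Zhu and X. Zhu, Ergodicity for the stochastic quantization problems on the 2D-torus, \emph{Comm. Math. Phys.} 352 (2017).

\bibitem{Tre} W. J. Trenberth, Global well-posedness for the two-dimensional stochastic complex Ginzburg-Landau equation, arXiv:1911.09246.

\bibitem{TW} P. Tsatsoulis and H. Weber, Spectral gap for the stochastic quantization equation on the 2-dimensional torus, \emph{Ann. Inst. Henri Poincar\'e Probab. Stat.} 54 (2018).

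\end{thebibliography}

\end{document}
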